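# A direct proof that Lagrangian tetragons are interlinked

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entov and Polterovich proved that if a Lagrangian tetragon cannot be deformed to an exact Lagrangian, then every Hamiltonian separating its walls has a short chord from its floor to its ceiling. We give an elementary proof with the sharp constant. If there is no such chord, we flow the lower half of the tetragon and keep the upper half still. The result stays embedded and becomes exact. We also recover the value of the Poisson bracket invariant, replacing a theorem of Fathi by an explicit formula. Finally, we show that tetragons built in the cylindrical part of any Liouville manifold are interlinked in the whole manifold.

## 1. The theorem and its history

### Interlinking

On a symplectic manifold $(M^{2n},\omega)$, define the Hamiltonian vector field $v_G$ by $i_{v_G}\omega=-dG$, and put $\{F,G\}=dF(v_G)$. A Hamiltonian $G:M\times S^1\to\mathbb R$, where $S^1=\mathbb R/\mathbb Z$, is *complete* if its flow exists for all time. A *chord* from $X_0$ to $X_1$ is an orbit $x:[t_0,t_1]\to M$ with $x(t_i)\in X_i$. Its *length* is $t_1-t_0$.

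A *quadruple* $(X_0,X_1,Y_0,Y_1)$ consists of nonempty compact sets with $X_0\cap X_1=Y_0\cap Y_1=\emptyset$. It is *$\kappa$-interlinked* if every complete Hamiltonian with
$$\Delta:=\min_{Y_1\times S^1}G-\max_{Y_0\times S^1}G>0$$
has a chord from $X_0$ to $X_1$ of length at most $\kappa/\Delta$. It is *autonomously* $\kappa$-interlinked if this holds for time-independent $G$. It is *stably* $\kappa$-interlinked if, for every $m\ge0$, its product with the zero section $\mathbb T^m$ is $\kappa$-interlinked in $M\times T^*\mathbb T^m$. Finally,
$$pb_4^+(X_0,X_1,Y_0,Y_1)=\inf\max_M\{F,G\},$$
where the infimum is over $F,G\in C_c^\infty(M)$ with $F|_{X_0}\le0$, $F|_{X_1}\ge1$, $G|_{Y_0}\le0$ and $G|_{Y_1}\ge1$.

### Tetragons

Suppose $\omega=d\lambda$. A closed Lagrangian $Z$ is *exact* if $\lambda|_Z$ is exact. Let
$$Q=[R_0,R_1]\times[0,T],\qquad A=(R_1-R_0)T,$$
with coordinates $(s,t)$ on $Q$. We describe a *tetragon* by an embedding
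$$\Phi:N\times Q\to M,\qquad \Phi^*\lambda=s\,dt, \tag{1}$$
where $N$ is a closed manifold of dimension $n-1$. Its four sides are

- the *floor* $\mathcal F=\Phi(\{s=R_0\})$ and the *ceiling* $\mathcal C=\Phi(\{s=R_1\})$;
- the *low wall* $\mathcal L=\Phi(\{t=T\})$ and the *high wall* $\mathcal H=\Phi(\{t=0\})$.

Interlinking of $\Phi$ means interlinking of $(\mathcal F,\mathcal C,\mathcal L,\mathcal H)$.

This covers the tetragons of [EP, §5.1]. There $L$ is a closed connected Legendrian in a contact manifold $(\Sigma,\lambda_0)$ with Reeb flow $\psi_t$, and $\psi_t(L)\cap L=\emptyset$ for $0<t\le T$. One also has a closed manifold $K$ and a codimension-zero embedding $\nu$ into $M$ of a product neighbourhood of $\bigcup_{t\in[0,T]}\psi_t(L)\times[R_0,R_1]\times K$ in $\Sigma\times\mathbb R_+\times T^*K$, with $\nu^*\lambda=s\lambda_0+p\,dq$. Take
$$N=L\times K,\qquad \Phi((x,y),s,t)=\nu(\psi_t(x),s,y).$$
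This is an embedding because $L$ does not return to itself and the Reeb field is transverse to $\ker\lambda_0$. It satisfies (1) because $\psi_t^*\lambda_0=\lambda_0$, $\lambda_0|_L=0$, and $\lambda_0$ equals $1$ on the Reeb field.

For a smooth simple closed curve $\gamma\subset Q$, the Lagrangian $\Phi(N\times\gamma)$ is a *smoothing* of the tetragon. All such curves are isotopic, so all smoothings are Lagrangian isotopic. Call $\Phi$ *non-exact* if this Lagrangian isotopy class contains no exact Lagrangian. Write $\Phi_m$ for the product of $\Phi$ with the zero section $\mathbb T^m$. It is a tetragon in $(M\times T^*\mathbb T^m,\lambda+p\,dq)$.

**Theorem 1** (Entov–Polterovich).

(a) *If $\Phi$ is non-exact, then it is autonomously $A$-interlinked.*

(b) *If $\Phi_1$ is non-exact, then $\Phi$ is $A$-interlinked. If $\Phi_m$ is non-exact for all $m\ge1$, then $\Phi$ is stably $A$-interlinked.*

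(c) *If $\Phi$ is non-exact, then $pb_4^+(\mathcal F,\mathcal C,\mathcal L,\mathcal H)=1/A$.*

This is the main result of [EP], namely Theorem 5.2 and Corollary 5.3. Taking $M=\Sigma\times\mathbb R_+$, and applying (c) to $\Phi$ and to $\Phi_1$, gives [EP, Theorem 1.12].

### Previous proofs

The proof in [EP] starts with (c). Following Buhovsky, Entov and Polterovich [BEP], it deforms the symplectic form to $\omega+\tau\,dF\wedge dG$ and applies Moser's method. It then corrects the primitive by a second flow, and passes from smoothings to the tetragon by semicontinuity of $pb_4^+$. Chords are extracted using Fathi's dynamical Urysohn theorem [Fa], which also enters the upper bound in (c). The application to $T^*\mathbb T^k$ uses, in addition, Kragh's theorem on nearby Lagrangians [Kr].

Entov, Ganor and Membrez [EGM] recast the deformation step as an inequality between $pb_4^+$ and a Lagrangian flux invariant. Other configurations are treated in [EP2] and [Ga]. These works also reach chords through $pb_4^+$ and Fathi's theorem, and I know of no earlier proof of Theorem 1 that avoids this route.

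### What is new

1. Section 2 proves (a) and (b) by writing down the exact Lagrangian, using only the given flow and Cartan's formula. It needs no second function $F$, no Poisson bracket invariant, no deformation of $\omega$, no limit of smoothings, and neither Moser's nor Fathi's theorem.
2. Section 3 proves (c), along with the general duality [EP, Theorem 1.11]. The required case of Fathi's theorem is proved by one integration by parts. **Thus the proof of Theorem 1 relies on no cited result.**
3. Section 4 deduces the two concrete theorems [EP, Theorems 1.5 and 1.7] from Gromov's classical theorem, without Kragh's.
4. Section 5 is a supplement, not needed for the above. It extends interlinking to all Liouville manifolds.

The idea of building a forbidden Lagrangian from a flow without chords is Mohnke's [Mo]. In overtwisted symplectizations, Dimitroglou Rizell [DR] makes a smoothed tetragon exact by deforming one half of it, using positive loops. The devices of composing $G$ with a function, cutting it off and suspending it are taken from [BEP, EP].

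## 2. Flowing half of the tetragon

**Proposition 2.** *Suppose $\Phi$ is not autonomously $A$-interlinked. Then there are a smoothing $Z$ and a smooth family of Lagrangian embeddings $\iota_\tau:Z\to M$, $0\le\tau\le1$, starting at the inclusion, such that*
$$[\iota_\tau^*\lambda]=(1-\tau)\,[\lambda|_Z]\quad\text{in } H^1(Z;\mathbb R).$$
*In particular, $\iota_1(Z)$ is exact.*

**Proof.** By assumption there is a complete $G:M\to\mathbb R$, with flow $g_\sigma$ and $\Delta=\min_{\mathcal H}G-\max_{\mathcal L}G>0$, that has no chord from $\mathcal F$ to $\mathcal C$ of length at most $A/\Delta$. By compactness there is $S>A/\Delta$ such that $g_\sigma(\mathcal F)\cap\mathcal C=\emptyset$ for $0\le\sigma\le S$.

*Step 1: stop the flow near the walls.* Since $S\Delta>A$, there is a smooth $u:\mathbb R\to\mathbb R$ with $0\le u'\le S$ that equals $0$ near $(-\infty,\max_{\mathcal L}G]$ and equals $A$ near $[\min_{\mathcal H}G,\infty)$. Put $H=u\circ G$. As $G$ is conserved, the flow of $H$ is $h_\tau(z)=g_{\tau u'(G(z))}(z)$. Hence
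$$h_\tau(\mathcal F)\cap\mathcal C=\emptyset\qquad(0\le\tau\le1). \tag{2}$$
Moreover $H=0$ near $\mathcal L$ and $H=A$ near $\mathcal H$. So the flow $h_\tau$ fixes pointwise an open neighbourhood $O$ of $\mathcal L\cup\mathcal H$.

*Step 2: flow the lower half.* Round the four corners of $\partial Q$ to get a smooth curve $\gamma\subset Q$, enclosing area $a\in(0,A]$. Put $Z=\Phi(N\times\gamma)$ and $s_0=(R_0+R_1)/2$. Let $Z_-$ and $Z_+$ be the parts of $Z$ where $s\le s_0$ and $s\ge s_0$. If the rounding is small enough, then
$$Z_-\subset\mathcal F\cup O,\qquad Z_+\subset\mathcal C\cup O,\qquad Z_-\cap Z_+\subset\mathcal L\cup\mathcal H.$$
For $0\le\tau\le1$ define
$$j_\tau=\begin{cases}h_\tau&\text{on }Z_-,\\ \mathrm{id}&\text{on }Z_+.\end{cases}$$
The two formulas agree on $O$, a neighbourhood of $Z_-\cap Z_+$. So near each point $j_\tau$ is the restriction of a symplectomorphism, and $j_\tau$ is a smooth family of Lagrangian immersions.

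Each $j_\tau$ is injective on $Z_-$ and on $Z_+$. Suppose $h_\tau(z)=z'$ with $z\in Z_-$ and $z'\in Z_+$. By (2), at least one of $z,z'$ lies in $O$. That point is fixed by the bijection $h_\tau$, so $z=z'$. Thus $j_\tau$ is an embedding.

*Step 3: compute the periods.* The group $H_1(N\times\gamma)$ is generated by loops in $N\times\{(s_0,0)\}$ and loops $\{x\}\times\gamma$. Loops of the first kind are fixed by $j_\tau$, and $\lambda$ vanishes on them by (1).

For the second kind, orient $\gamma$ so that $\int_\gamma s\,dt=a$. The half $s\le s_0$ then runs from $t=T$ to $t=0$, that is, from $\mathcal L$ to $\mathcal H$. Cartan's formula gives
$$h_\tau^*\lambda-\lambda=dW_\tau,\qquad W_\tau=\int_0^\tau\big(\lambda(v_H)-H\big)\circ h_\sigma\,d\sigma .$$
On the walls $v_H=0$, so $W_\tau=0$ on $\mathcal L$ and $W_\tau=-\tau A$ on $\mathcal H$. The period of $j_\tau^*\lambda$ on this loop is therefore $a-\tau A$.

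Hence $[j_\tau^*\lambda]=(1-\tau A/a)[\lambda|_Z]$. Take $\iota_\tau=j_{\tau a/A}$. ∎

**Proof of Theorem 1(a), (b).** Part (a) is immediate from Proposition 2. For (b) we use the usual suspension, valid for any quadruple:

> (S) If the product of a quadruple with the zero section of $T^*S^1$ is autonomously $\kappa$-interlinked, then the quadruple is $\kappa$-interlinked.

Indeed, given a complete $G:M\times S^1\to\mathbb R$, put $\widehat G(z,r,\theta)=G(z,\theta)+r$ on $(M\times T^*S^1,\omega+dr\wedge d\theta)$. Its equations are
$$\dot\theta=1,\qquad \dot z=v_{G(\cdot,\theta)}(z),\qquad \dot r=-\partial_\theta G(z,\theta).$$
So $\widehat G$ is complete, and its chords project to chords of $G$ of the same length. It has the same $\Delta$ as $G$, since $r=0$ on the zero section. This proves (S).

By (a) and (S), if $\Phi_{m+1}$ is non-exact then $\Phi_m$ is $A$-interlinked. This gives (b). ∎

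## 3. The Poisson bracket invariant

The next lemma is the case of Fathi's theorem [Fa] used in [EP]. Our formula is a smooth substitute for $\max_{0\le t\le S}\{S-t:\phi_t(z)\in X_1\}$, obtained by the familiar device of replacing a maximum by the logarithm of an exponential integral. An averaging argument along the flow is used in [BEP] for the two-sided version of the statement.

**Lemma 3.** *Let $v$ be a complete vector field on $M$ with flow $\phi_t$. Let $X_0,X_1$ be compact sets with $\phi_t(X_0)\cap X_1=\emptyset$ for $0\le t\le S$, and let $0<S'<S$. Then there is $F\in C_c^\infty(M)$ with*
$$F|_{X_0}=0,\qquad F|_{X_1}\ge S',\qquad dF(v)\le1 .$$

**Proof.** Choose a smooth compactly supported $\chi:M\to[0,1]$ that vanishes on $\bigcup_{0\le t\le S}\phi_t(X_0)$ and equals $1$ near $X_1$. Choose $0<\delta\le S-S'$ so that $\chi=1$ on $\phi_t(X_1)$ for $0\le t\le\delta$. Put
$$w=1+\frac1\delta\int_0^Se^{(S-t)/\delta}\,\chi\circ\phi_t\,dt,\qquad F=\delta\log w .$$
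Then $F$ is smooth, has compact support and vanishes on $X_0$. On $X_1$, the part of the integral over $[0,\delta]$ gives $w\ge e^{(S-\delta)/\delta}$, so $F\ge S'$. Finally, $d(\chi\circ\phi_t)(v)=\partial_t(\chi\circ\phi_t)$, so integration by parts gives
$$\delta\,dw(v)=\chi\circ\phi_S-e^{S/\delta}\chi+(w-1)\le w .$$
This says that $dF(v)\le1$. ∎

**Proposition 4.** *Let $\kappa>0$. A quadruple in any symplectic manifold is autonomously $\kappa$-interlinked if and only if $pb_4^+\ge1/\kappa$.*

Together with (S), this is [EP, Theorem 1.11]. The deduction from Lemma 3 follows [EP].

**Proof.** Suppose the quadruple is autonomously $\kappa$-interlinked, and let $F,G$ be as in the definition of $pb_4^+$. Then $G$ has a chord of length at most $\kappa$, along which $F$ increases by at least $1$. So $\{F,G\}\ge1/\kappa$ somewhere on this chord.

Suppose it is not. After an affine change of the offending Hamiltonian, we have a complete $G$ with $G|_{Y_0}\le0$ and $G|_{Y_1}\ge1$, and with no chord from $X_0$ to $X_1$ of length at most $\kappa$. By compactness it has none of length at most $S$, for some $S>\kappa$. Multiply $G$ by a compactly supported function equal to $1$ near the compact set $Y_0\cup Y_1\cup\bigcup_{0\le\sigma\le S}g_\sigma(X_0)$, where $g_\sigma$ is its flow. This preserves these properties. Apply Lemma 3 to $v_G$ with $\kappa<S'<S$. The pair $(F/S',G)$ shows that $pb_4^+\le1/S'<1/\kappa$. ∎

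**Proof of Theorem 1(c).** Part (a) and Proposition 4 give $pb_4^+\ge1/A$. For the reverse inequality it suffices, by Proposition 4, to show that $\Phi$ is not autonomously $\kappa$-interlinked for any $\kappa<A$.

Identify $P=\Phi(N\times Q)$ with $N\times Q$. Extend the function $1-t/T$ from $P$ to some $G\in C_c^\infty(M)$. Then $\Delta=1$.

Since $\omega|_P=ds\wedge dt$, the space $TP$ lies in the symplectic orthogonal of $TN$. Both have dimension $n+1$, so they are equal. As $dG$ vanishes on $TN$, the field $v_G$ is tangent to $P$. Restricting $i_{v_G}\omega=-dG$ to $P$ gives $\dot s=1/T$ and $\dot t=0$. Since $N$ is closed, an orbit starting on the floor stays in $P$ until it first reaches the ceiling, at time exactly $(R_1-R_0)T=A$. So $G$ has no chord from $\mathcal F$ to $\mathcal C$ shorter than $A$. ∎

This completes the proof of Theorem 1.

## 4. The two model tetragons

To verify non-exactness in examples we use the following classical result, which [EP] also uses.

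**Gromov's theorem** ([Gr]; see also [ALP]). *For $k\ge1$ and $m\ge0$, the manifold $\mathbb R^{2k}\times T^*\mathbb T^m$ with the primitive $p\,dq$ contains no closed exact Lagrangian submanifold.*

**Corollary 5** ([EP, Theorems 1.5 and 1.7]). *Let $0<R_0<R_1$, and let $x$ range over the unit sphere $N\subset\mathbb R^k$. The following tetragons are stably $(R_1-R_0)T$-interlinked:*

(i) *$p+iq=\sqrt s\,e^{2it}x$ in $\mathbb C^k$, with $\lambda=\frac12(p\,dq-q\,dp)$ and $T=\pi/4$;*

(ii) *$(p,q)=(sx,\ tx \bmod \mathbb Z^k)$ in $T^*\mathbb T^k$, with $\lambda=p\,dq$ and $0<T<1/2$.*

**Proof.** Both maps satisfy (1), since $x\cdot dx=0$. Any two primitives of $\omega$ on $\mathbb R^{2k}$ differ by an exact form. So by Gromov's theorem and Theorem 1(b), every tetragon in $\mathbb R^{2k}$ is stably $A$-interlinked. This proves (i).

The tetragon (ii) is the image of the tetragon $(p,q)=(sx,tx)$ under the covering $\mathbb R^{2k}\to T^*\mathbb T^k$. A complete Hamiltonian on $T^*\mathbb T^k\times T^*\mathbb T^m$ lifts to a complete Hamiltonian on $\mathbb R^{2k}\times T^*\mathbb T^m$ with the same $\Delta$. A chord of the lift projects to the required chord. ∎

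## 5. Supplement: arbitrary Liouville manifolds

Let $(M,\lambda)$ be a Liouville manifold, that is, the completion of a compact Liouville domain with boundary $\Sigma$. It contains the symplectization $(\Sigma\times\mathbb R_+,s\lambda_0)$.

For tetragons built in this symplectization, [EP, §5.2] gives interlinking *in $M$* in two cases: $M$ subcritical Weinstein, using [BC], and $M$ a cotangent bundle, using [Kr]. Whether these tetragons are always non-exact in $M$ is left open there. We do not settle that question. The linear change of the class in Proposition 2 lets us bypass it.

**Theorem 6.** *Let $M$ be any Liouville manifold and $L\subset\Sigma$ a closed connected Legendrian. Then every tetragon of the form $\Phi(x,s,t)=(\psi_t(x),s)$, $x\in L$, is stably $A$-interlinked in $M$.*

Call a set *displaceable* if a compactly supported Hamiltonian isotopy moves it off itself. We use two known facts.

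- **(E)** If $e_\tau$ is an isotopy of Lagrangian embeddings of a closed manifold and $[e_\tau^*\lambda]$ is constant, then the images are related by a compactly supported Hamiltonian isotopy (see [Po, §6.1]).
- **(D)** Let $J$ be a compatible almost complex structure on a Liouville manifold, invariant under the Liouville flow near infinity. Then every displaceable closed Lagrangian bounds a nonconstant $J$-holomorphic disc. This follows from Chekanov's theorem [Ch] that displacement energy is at least the infimum of the areas of nonconstant $J$-holomorphic spheres and discs. Here there are no spheres, since $\omega$ is exact.

**Proof.** By (S), it suffices to show that each $\Phi_m$ is autonomously $A$-interlinked. The manifold $M\times T^*\mathbb T^m$ is again Liouville, so we rename it $M$ and rename $\Phi_m$ as $\Phi$. Suppose the claim fails. Take $Z=\Phi(N\times\gamma)$ and $\iota_\tau$ from Proposition 2, and put $Z_\tau=\iota_\tau(Z)$.

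*Each $Z_\tau$ with $\tau<1$ is displaceable.* The formula for $\Phi$ defines an embedding satisfying (1) for all $s>0$. Translating $\gamma$ in the positive $s$-direction preserves $\int_\gamma s\,dt$ and eventually moves $\gamma$ off itself. By (E), $Z$ is displaceable.

Let $\rho_c$ be the time-$\log c$ Liouville flow, so that $\rho_c^*\lambda=c\lambda$. For $\tau<1$, the embeddings $\rho_{1/(1-\tau)}\circ\iota_\tau$ pull $\lambda$ back to a constant class. By (E), their images are displaceable. Conjugation by $\rho_c$ preserves compactly supported Hamiltonian isotopies, so $Z_\tau$ is displaceable too.

*For $\tau$ near $1$, $Z_\tau$ bounds no nonconstant holomorphic disc.* This is Fukaya's trick (see [STV]). Fix $J$ as in (D). By isotopy extension there is a smooth family of diffeomorphisms $f_\tau$, supported in one compact set, with $f_1=\mathrm{id}$ and $f_\tau(Z_\tau)=Z_1$. For $\tau$ near $1$ we have $(f_\tau^*\omega)(\xi,J\xi)>0$ for all $\xi\ne0$.

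A nonconstant $J$-holomorphic disc $D$ with boundary on $Z_\tau$ would therefore satisfy $\int_Df_\tau^*\omega>0$. But $f_\tau(D)$ has boundary on the exact Lagrangian $Z_1$, so this integral is zero by Stokes' theorem.

These two conclusions contradict (D). ∎
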